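# Finite reduction groups and the integrability of Yang–Baxter transfer maps

Claude

*Autonomous unpublished manuscript*

## Abstract

Konstantinou-Rizos and Mikhailov derived Yang–Baxter maps from Darboux matrices with trivial, $\mathbb Z_2$ and dihedral reduction group. They proved Liouville integrability in the first two cases. In the dihedral case they found neither an explicit four-dimensional map nor a Poisson structure.

We treat every non-cyclic finite reduction group, in every irreducible representation of dimension at least two. For generic parameters and every period, the transfer maps are Liouville integrable with respect to a three-dimensional space of compatible Poisson brackets. Moreover, every transfer map of infinite order satisfies a twist condition. Its periodic points are therefore dense, and its rational invariants are exactly the spectral ones. For the dihedral deformation of the derivative nonlinear Schrödinger equation we give the four-dimensional map in closed form, and no genericity of the parameters is needed.

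## 1. Introduction

A reduction group is a group of symmetries of a Lax operator which acts both on the spectral parameter and on the matrices [17, 18]. Darboux matrices with the same symmetries can be refactorised, and this produces Yang–Baxter (YB) maps. The thesis [12] and the paper [14] follow this route for the nonlinear Schrödinger (NLS) equation, the derivative NLS (DNLS) equation and a deformation of the DNLS equation.

For the first two equations the outcome is a Liouville integrable four-dimensional map. The third has dihedral symmetry. There, [12, 14] obtain a six-dimensional map, an implicit restriction to four dimensions and a linear approximation, but no Poisson bracket. The integrability of the transfer maps is the first open problem of [12, §7.2]. The transfer maps treated in [13] are direct products of copies of the NLS and DNLS maps. Further Darboux transformations with dihedral and tetrahedral symmetry appear in [4, 19].

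Transfer maps of YB maps were introduced by Veselov [23]. They preserve the spectrum of a monodromy matrix, and involutivity usually comes from the Sklyanin bracket [16, 21]. The completeness of the integrals is a separate question, left open for instance in [15, 24]. A non-cyclic reduction group adds a difficulty, because its Darboux matrices obey conditions at three branch points and the Sklyanin bracket does not respect all three.

### 1.1 Main result

Let the group act on $N\times N$ matrices. In Section 3 we attach to a parameter $d$ a variety $X_d$ of Darboux matrices, of dimension $N(N-1)$. The phase space of period $n\ge2$ is $\mathcal X=X_{d_1}\times\dots\times X_{d_n}$, with monodromy matrix $\mathcal M=M_n\cdots M_1$ and transfer maps $T_1,\dots,T_n$. Put

$$g=\tfrac12 nN(N-1)-N+1,\qquad\text{so that}\qquad \dim\mathcal X=2g+2(N-1).$$

We assume that the parameters are *regular* (Definition 3.4). This holds for generic parameters with any prescribed repetitions, and for all dihedral matrices of [12] whose finite determinant zero is not a branch point.

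**Theorem 1.1.** *Consider a dihedral, tetrahedral, octahedral or icosahedral reduction group, in an irreducible representation of dimension $N\ge2$. Let $(d_1,\dots,d_n)$ be regular.*

1. *The generic level set of the spectral invariants is birational to a $g$-dimensional Jacobian, on which the $T_k$ are translations.*
2. *The $T_k$ preserve a three-dimensional space of compatible rational Poisson brackets. Every nonzero bracket in this space has rank $2g$, and the $T_k$ are Liouville integrable with respect to it.*
3. *A map $T^m=T_1^{m_1}\cdots T_n^{m_n}$ has finite order if and only if the mean of the $m_k$ over $\{k:d_k=d\}$ is the same for all the parameters $d$ that occur.*
4. *If $T^m$ has infinite order, its rotation vector is generically a local diffeomorphism of the space of tori in a symplectic leaf. Its periodic points are dense, almost every orbit is dense in its torus, and every rational invariant of $T^m$ is a spectral invariant.*

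The case $n=2$ covers the YB map itself. For the deformed DNLS equation this map is written out in Theorem 7.1.

Several ingredients are known. Refactorisation by permuting the zeros of a determinant is used in [6, 20]. The passage from equivariant to parabolic bundles is standard [5], and it is related to the normal forms of automorphic Lie algebras in [11]. The geometry of the Sklyanin bracket is studied in [9], and compatible brackets on matrix polynomials in [10, 22]. The rotation vector is the Betti map of [1, 8], where general rank criteria are proved. We compute its rank directly, from period asymptotics of the type found in [7].

The observation that links these ingredients is that the three branch conditions exactly fix the freedom of conjugation. The phase space is then, up to scaling, a finite cover of a phase space with no reduction, and Poisson brackets can be lifted to it.

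### 1.2 Organisation of the paper

Section 2 collects the definitions and a theorem on spectral curves. Darboux matrices are derived in Section 3 and YB maps in Section 4. Section 5 deals with Liouville integrability and Section 6 with the twist property. Section 7 is devoted to the deformed DNLS equation.

## 2. Preliminaries

We work over $\mathbb C$. "Generic" means outside a proper Zariski-closed subset, while density of orbits and periodic points refers to the classical topology.

### 2.1 Reduction groups

Let $G\subset PSL_2$ be finite and non-cyclic. Let $\rho$ be an irreducible representation of its preimage in $SL_2$, on a space $V$ of dimension $N\ge2$. A rational matrix function is *invariant* if
$$M(\gamma\lambda)=\rho(\gamma)M(\lambda)\rho(\gamma)^{-1}\quad\text{for all }\gamma .$$
The quotient map $z=z(\lambda)$ from $\mathbb P^1$ to $\mathbb P^1/G$ has three branch points $b_1,b_2,b_3$. The orbit $z=\infty$ carries the poles, and it may be generic or degenerate.

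### 2.2 Yang–Baxter maps and Liouville integrability

We identify a point of $X_d$ with its matrix, which is defined up to a scalar. The Lax equation is
$$M(u)M(v)=M(y)M(x),\qquad x,u\in X_d,\quad y,v\in X_{d'}. \tag{2.1}$$
Its solution $Y_{d,d'}:(x,y)\mapsto(u,v)$ is a reversible parametric YB map if
$$Y^{12}_{d,d'}Y^{13}_{d,d''}Y^{23}_{d',d''}=Y^{23}_{d',d''}Y^{13}_{d,d''}Y^{12}_{d,d'},\qquad Y^{21}_{d',d}Y_{d,d'}=\mathrm{Id}.$$

As in [12], a map of dimension $2r+k$ is *Liouville integrable* if it preserves a Poisson bracket of rank $2r$ and has $r+k$ independent invariants in involution, of which $k$ are Casimir functions.

### 2.3 Spectral curves

Let $\mathcal P_k$ be the space of $N\times N$ matrix polynomials in $z$ of degree at most $k$. We view them as maps $\mathcal O^N\to\mathcal O(k)^N$ on $\mathbb P^1$, so that scalar polynomials become binary forms and may vanish at infinity.

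For $\mathcal M\in\mathcal P_n$, the polynomial $Q(z,w)=\det(w-\mathcal M(z))$ defines a curve $C$ in the total space of $\mathcal O(n)$. Let $\pi:C\to\mathbb P^1$ be the projection and $H$ the class of a fibre.

**Theorem 2.1** (Beauville, Narasimhan, Ramanan [2, 3]). *Let $Q=w^N+c_1w^{N-1}+\dots+c_N$, where $c_j$ is a form of degree $jn$, define a smooth curve $C$. Then $C$ is connected of genus $g$, and the following hold.*

(a) *$PGL_N$ acts freely by conjugation on the matrices with characteristic polynomial $Q$. The quotient is the dense open subset of $\mathrm{Pic}^{g+N-1}(C)$ on which $\pi_*L$ is trivial, and $\mathcal M$ is the push-forward of multiplication by $w$. This identification is algebraic in $Q$.*

(b) *The vector fields $\dot{\mathcal M}(z)=[\mathcal M(\zeta)^s,\mathcal M(z)]/(z-\zeta)$, for $\zeta\in\mathbb C$ and $1\le s<N$, descend to the quotient and span the translation-invariant vector fields.*

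## 3. Derivation of Darboux matrices

In this section we replace invariance under $G$ by conditions on three flags, and then describe the Darboux matrices by their kernels.

### 3.1 Invariant matrices and flags

Let $\mathbf F=(F_1,F_2,F_3)$ be a triple of partial flags in $\mathbb C^N$, and let $\mathfrak p_i$ be the algebra of matrices that preserve $F_i$. We call $\mathbf F$ *rigid* if the map
$$\mathrm{Mat}_N\to\bigoplus_i\mathrm{Mat}_N/\mathfrak p_i \tag{3.1}$$
is onto and its kernel consists of the scalars. In that case the orbit $\Omega$ of $\mathbf F$ is open in the product of the flag varieties, and only scalars preserve $\mathbf F$. Define
$$\mathcal A_k=\{M\in\mathcal P_k:\ M(b_i)\in\mathfrak p_i,\ i=1,2,3\}.$$

**Proposition 3.1.** *There are a rigid triple $\mathbf F$ and a rational gauge transformation which, for every $k\ge 0$, identifies $\mathcal A_k$ with the invariant matrices whose poles are bounded by $k\,z^*(\infty)$.*

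**Proof.** The element $-1\in SL_2$ acts on $V$ by a sign. It therefore acts trivially on one of the bundles $V\otimes\mathcal O$ and $V\otimes\mathcal O(-1)$, which we call $\mathcal E$.

The bundle $\mathcal V=(z_*\mathcal E)^G$ has rank $N$. Its cohomology is the invariant part of that of $\mathcal E$. This vanishes, because $V$ has no invariant vector and $\mathcal O(-1)$ has no cohomology. Hence $\mathcal V\cong\mathcal O(-1)^N$.

Away from the $b_i$, the sheaf $\mathcal A=(z_*\mathrm{End}\,\mathcal E)^G$ equals $\mathrm{End}\,\mathcal V$. Near a point over $b_i$, choose a coordinate $t$ such that $t^\nu$ is a coordinate at $b_i$. Choose also a frame $v_1,\dots,v_N$ of $\mathcal E$ consisting of eigenvectors of the stabiliser. Then $\mathcal V$ has a frame $t^{k_j}v_j$ with $0\le k_j<\nu$.

An endomorphism of $\mathcal V$ with entries $m_{jl}(t^\nu)$ has entries $t^{k_j-k_l}m_{jl}(t^\nu)$ in the frame $v_j$. It is regular on $\mathcal E$ exactly when $m_{jl}(0)=0$ for $k_j<k_l$, which says that it preserves a flag $F_i$. We obtain the exact sequence
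$$0\to\mathcal A\to\mathrm{Mat}_N\otimes\mathcal O\to\bigoplus_i\mathrm{Mat}_N/\mathfrak p_i\to0 .$$
Schur's lemma gives $H^0(\mathcal A)=\mathbb C$, and $H^1(\mathcal A)=(\mathrm{End}\,V\otimes H^1(\mathcal O))^G=0$. So $\mathbf F$ is rigid. Twisting by $\mathcal O(k)$ gives the identification. $\square$

In this gauge, the diagonal blocks of $M(b_i)$ are the restrictions of the invariant matrix to the eigenspaces of the stabiliser.

**Remark 3.2.** From now on only rigidity is used. Theorem 1.1 therefore holds for every rigid triple, such as two opposite complete flags and a generic line, with $N$ arbitrary.

### 3.2 Darboux matrices

A *parameter* is a binary form $d=\ell_1\cdots\ell_N$, taken up to a scalar, with distinct zeros $a_1,\dots,a_N$. We allow two kinds.

- *First kind:* no zero is a branch point.
- *Second kind:* $N=2$, $a_2=b_3$, and $a_1$ is not a branch point.

The dihedral matrix of [12] is of the second kind, as Section 7 shows. Put
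$$\mathcal P(d)=\{M\in\mathcal P_1:\det M\in\mathbb C^*d\},\qquad X_d=\{M\in\mathcal P(d):M(b_i)F_i=F_i,\ i=1,2,3\}/\mathbb C^*.$$

**Proposition 3.3.** *The kernels of the matrices $M(a_j)$ identify $X_d$ with a dense open subset of $(\mathbb P^{N-1})^N$.*

**Proof.** The kernel vectors of $M\in\mathcal P(d)$ form a basis. Hence $M=U\Delta W$, where $\Delta=\mathrm{diag}(\ell_1,\dots,\ell_N)$ and $U,W$ are constant and invertible. In particular $\mathcal P(d)$ is irreducible, and the kernels determine $M$ up to a constant left factor.

This factor can be chosen so that $M\in X_d$ if and only if the triple $(\Delta(b_i)WF_i)_i$ lies in $\Omega$. The choice is then unique up to a scalar.

As $W$ varies, $W\mathbf F$ runs over the dense set $\Omega$. For the first kind the $\Delta(b_i)$ are invertible, so the condition holds for generic $W$. For the second kind and generic $W$, the third line is the first coordinate axis and the other two lines are generic. The three lines are then distinct, which means that the triple lies in $\Omega$. $\square$

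To see the Darboux property, take $d$ of the first kind with $d(\infty)\ne0$, and a Lax operator $D_x+U$ with $U\in\mathcal A_r$. Let the kernel of $M(a_j)$ be spanned by a solution $\psi_j$ of the linear problem at $z=a_j$. At that point $(MU-M_x)\psi_j=-(M\psi_j)_x=0$. So the new potential $(MU-M_x)M^{-1}$ has no pole at $a_j$, and it again lies in $\mathcal A_r$.

### 3.3 Regular parameters

We consider tuples $(d_1,\dots,d_n)$ of parameters of one kind, in which any two are equal or have no common zero other than $b_3$.

**Definition 3.4.** The tuple is *regular* if, at some point of $\mathcal X$, each of the three matrices $\mathcal M(b_i)$ has $N$ distinct eigenvalues.

**Lemma 3.5.** *Every tuple of the second kind is regular. For any prescribed pattern of equalities among the $d_k$, a generic tuple of the first kind is regular.*

**Proof.** For the second kind, $\mathcal M(b_3)$ has one zero and one nonzero eigenvalue. At $b_1$ and at $b_2$ the ratio of the two eigenvalues is multiplicative in the factors. It is non-constant on each $X_d$, by the explicit parametrisation (7.2) below. So it is generically different from $1$.

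For the first kind, the proof of Proposition 3.3 shows that the $X_d$ together form an open subset of the product of $(\mathbb P^{N-1})^N$ with the space of ordered zeros. Hence the condition in Definition 3.4 is open in the parameters.

The evaluation $\mathcal A_1\to\mathfrak p_i$ is onto. Indeed, we may prescribe the value at $b_i$ and use (3.1) to choose the other coefficient. A generic $M\in\mathcal A_1$ therefore lies in some $X_d$, and each $M(b_i)^n$ has distinct eigenvalues. So $(d,\dots,d)$ is regular. The tuples with a given pattern of equalities form an irreducible family whose closure contains this one. $\square$

The *spectral invariants* are the rational functions of the coefficients of the characteristic polynomials of $\mathcal M(z)$ and of the diagonal blocks of the $\mathcal M(b_i)$ which do not change when $\mathcal M$ is rescaled.

## 4. Derivation of Yang–Baxter maps

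Here we identify the phase space with a family of Jacobians. The YB maps and the action of the transfer maps both follow from this.

### 4.1 Marked spectral curves

Let $D=d_1\cdots d_n$. Let $B$ be the affine space of the polynomials $Q$ of Theorem 2.1 with $c_N=(-1)^ND$. Its dimension is
$$\sum_{j=1}^{N-1}(jn+1)=g+2(N-1).$$

Call a curve in $B$ *good* if it is smooth, $\pi$ is unramified over the $b_i$, and $c_{N-1}$ does not vanish at any zero of $D$. The base points of this linear system are the points $(a,0)$ with $D(a)=0$, and the last condition gives smoothness there. So a generic curve is good, by Bertini's theorem. On a good curve,
$$\operatorname{div}w=E_1+\dots+E_n\sim nH,\qquad E_k=\sum_{d_k(a)=0}(a,0).$$

A *marking* divides each fibre $\pi^{-1}(b_i)$ into ordered blocks, whose sizes are the steps of $F_i$. For the second kind we require $(b_3,0)$ to be the last block. For a matrix with spectral curve $C$, a marking determines an invariant flag of each $\mathcal M(b_i)$, by taking sums of eigenlines.

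The variety $\widetilde B$ of marked good curves is a finite étale cover of the good locus in $B$. It is irreducible. To see this, note that the values $c_j(b_i)$ are independent coordinates on $B$, since $n\ge2$. So $\widetilde B$ is open in an affine bundle over the variety of factorisations of the three polynomials $Q(b_i,w)$ into monic factors of prescribed degrees. The only constraints are that the constant terms of the factors have given nonzero products. For the second kind, the constraint at $b_3$ is instead that the last factor is $w$. In both cases this variety is irreducible.

Let $\mathcal J\to\widetilde B$ be the family of the varieties $\mathrm{Pic}^{g+N-1}(C)$. It is irreducible, of the same dimension as $\mathcal X$. The group $\mu_N$ of $N$-th roots of unity acts on it by rescaling $w$, and acts generically freely on $\widetilde B$.

**Proposition 4.1.** *For a regular tuple, the monodromy matrix defines a birational map $\mathcal X\dashrightarrow\mathcal J/\mu_N$. The same is true for every reordering of the parameters.*

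**Proof.** Let $\widehat{\mathcal X}$ be the set of points of $\mathcal X$ with good spectral curve, together with a normalisation $\det\mathcal M=D$. The normalisation is unique up to $\mu_N$. The flags $F_i$ mark the curve, so Theorem 2.1 gives an equivariant map $\Phi:\widehat{\mathcal X}\to\mathcal J$. We show that $\Phi$ is injective with dense image.

*Injectivity.* Two points with the same image have conjugate monodromy matrices. The conjugating matrix preserves $\mathbf F$, so it is scalar and the monodromy matrices are equal.

Since the curve is good, $\mathcal M$ has corank one at each zero of $D$. The torsion sheaf $\mathcal M^{-1}\mathcal O(n)^N/\mathcal O^N$ is therefore cyclic at each point, and it has just one subsheaf with divisor $d_1\cdots d_k$. This subsheaf determines $M_k\cdots M_1$ up to a constant left factor. That factor preserves $\mathbf F$, so it is scalar. Hence all the $M_k$ are determined.

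*Construction of factors.* For a point $(C,L)$ of $\mathcal J$, put
$$L_k=L(E_1+\dots+E_k-kH).$$
Multiplication by $w$ identifies $L_n$ with $L_0$. For generic $L$ all the $\pi_*L_k$ are trivial. Choose trivialisations, the same one for $k=0$ and $k=n$. The inclusions
$$L_{k-1}\subset L_{k-1}(E_k)=L_k(H)$$
push forward to matrices $M_k\in\mathcal P(d_k)$, whose product is the matrix $\mathcal M$ of $L$.

The marking defines a triple of flags $\mathbf F^{(k)}$ for each $L_k$. The matrix $M_k(b_i)$ acts diagonally with respect to the points over $b_i$, and it can vanish only on the last block at $b_3$. So $M_k(b_i)F_i^{(k-1)}=F_i^{(k)}$.

If all the $\mathbf F^{(k)}$ lie in $\Omega$, we can change the trivialisations to make them equal to $\mathbf F$. This gives a preimage of $(C,L)$ under $\Phi$. The condition $\mathbf F^{(k)}\in\Omega$ is open, and it is a translate in $\mathcal J$ of the condition $\mathbf F^{(0)}\in\Omega$. Since $\mathcal J$ is irreducible, it suffices to find one point with $\mathbf F^{(0)}\in\Omega$.

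*Existence of such a point.* By the construction above, some product of matrices $M_k\in\mathcal P(d_k)$ has a good curve after rescaling. As $\prod_k\mathcal P(d_k)$ is irreducible, a generic product does too.

Take a point of $\mathcal X$ as in Definition 3.4, and perturb it slightly in $\prod_k\mathcal P(d_k)$ so that its curve is good. The eigenvalues of the $\mathcal M(b_i)$ are simple, so their invariant flags move continuously and stay in $\Omega$. This is the required point.

Finally, neither $\mathcal J$ nor the condition $\mathbf F^{(0)}\in\Omega$ depends on the order of the parameters. $\square$

**Corollary 4.2.** *If $(d,d')$ is regular, equation (2.1) has a unique solution for generic $(x,y)$ and defines a birational reversible map. These maps satisfy the YB equation whenever $(d,d',d'')$ and its pairs are regular.*

**Proof.** By Proposition 4.1, a generic product has exactly one factorisation for each order of the parameters. Apply this with $n=2$ for the first statement. For the second, both sides of the YB equation reverse the order of the parameters in the same triple product. $\square$

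### 4.2 Transfer maps

To define $T_k$, write $\mathcal M=\mathcal M'M$ with $M\in X_{d_k}$, and factorise $M\mathcal M'$ in the original order of the parameters. When the pairs are regular this is a composition of $n-1$ YB maps, namely the transfer map of [23].

For $n=2$ we have $T_2=Y_{d_1,d_2}$. For the parameters $(d,d',\dots,d,d')$, the map $T_2$ is the staircase map of [12, §4.5].

**Corollary 4.3.** *On $\mathcal J$, the map $T_k$ is the translation by $\xi_k=E_k-H$. In particular the $T_k$ commute, and $T_1\cdots T_n=\mathrm{Id}$.*

**Proof.** Reorder the parameters so that $k=1$. In the construction above, $M_1M_n\cdots M_2$ is multiplication by $w$ on $L_1=L(\xi_1)$, with the same marking. Moreover, $\sum_k\xi_k=\operatorname{div}w-nH\sim0$. $\square$

The spectral invariants are exactly the rational functions on $\widetilde B/\mu_N$. This proves part 1 of Theorem 1.1.

## 5. Liouville integrability of the transfer maps

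We first construct the brackets with no reduction, and then lift them to $\mathcal X$.

Let $P$ be the permutation matrix on $\mathbb C^N\otimes\mathbb C^N$, and let $\varphi(z,\zeta)=\varphi_0+\varphi_1(z+\zeta)+\varphi_2z\zeta$. Consider the Sklyanin-type formula
$$\{\mathcal M(z)\overset{\otimes}{,}\mathcal M(\zeta)\}_\varphi=[r(z,\zeta),\mathcal M(z)\otimes\mathcal M(\zeta)],\qquad r=\frac{\varphi(z,\zeta)}{z-\zeta}P. \tag{5.1}$$
The commutator with $P$ vanishes at $z=\zeta$, so (5.1) defines a bivector on every $\mathcal P_k$. It is invariant under conjugation and rescaling, and it is covariant under Möbius changes of $z$. By the Leibniz rule, multiplication $\mathcal P_k\times\mathcal P_l\to\mathcal P_{k+l}$ sends the product bivector to the bivector (5.1).

Taking traces in (5.1) gives
$$\{\mathcal M(z),\operatorname{tr}\mathcal M(\zeta)^s\}_\varphi=s\,\frac{\varphi(z,\zeta)}{z-\zeta}\,[\mathcal M(\zeta)^s,\mathcal M(z)],\qquad\{\mathcal M(z),\det\mathcal M(\zeta)\}_\varphi=0. \tag{5.2}$$

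Let $\mathcal Z$ be the variety of conjugacy classes of matrices in $\mathcal P_n$ with determinant $D$ and good curve. Write $\hat\varphi(z)=\varphi(z,z)$, regarded as a binary quadratic form.

**Proposition 5.1.** *Formula (5.1) defines compatible Poisson brackets on $\mathcal Z$, for which the coefficients of $Q$ are in involution. If $\varphi\ne0$, the bracket has rank $2g$, and the residues of $c_1,\dots,c_{N-1}$ modulo $\hat\varphi$ give $2(N-1)$ independent Casimir functions.*

**Proof.** Write $r_{ij}=f_{ij}P_{ij}$. Then
$$[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=(f_{12}f_{13}-f_{12}f_{23}+f_{13}f_{23})[P_{12},P_{13}].$$
The scalar factor on the right is the constant $\varphi_1^2-\varphi_0\varphi_2$. Call the resulting constant tensor $\Theta$.

The Jacobiator of (5.1) is, up to sign, the commutator of $\Theta$ with the triple tensor product of the matrices $\mathcal M$. It is thus the difference of the two trivectors that $\Theta$ generates by constant left and right multiplications. The left and right derivatives of a conjugation-invariant function coincide, so the Jacobi identity holds on such functions.

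The coefficients of the determinant are Casimir functions, so the bracket restricts to $\mathcal Z$. It is linear in $\varphi$, which gives compatibility. The vector fields (5.2) have Lax form, which gives involutivity.

Now $\varphi(z,\zeta)=\hat\varphi(\zeta)+(z-\zeta)(\varphi_1+\varphi_2\zeta)$, and the second term contributes only a conjugation. So on $\mathcal Z$ the Hamiltonian field of $\operatorname{tr}\mathcal M(\zeta)^s$ is $s\hat\varphi(\zeta)$ times the field in Theorem 2.1(b).

We may assume that $\hat\varphi(\infty)\neq0$. The Hamiltonian field then vanishes at the zeros of $\hat\varphi$, and so does its $\zeta$-derivative at a double zero. This gives the stated Casimir functions. They are independent because $\mathcal Z\to B$ is a submersion, so the rank is at most $2g$.

By Theorem 2.1(b), the Hamiltonian fields of the commuting invariants span a $g$-dimensional space. This space is isotropic in the tangent space of the symplectic leaf, so the rank is at least $2g$. $\square$

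**Proposition 5.2.** *The translations by the $\xi_k$ preserve all these brackets.*

**Proof.** We may take $k=1$. Consider the variety of tuples $(M_1,\dots,M_n)\in\mathcal P_1^n$ with $\det M_j=d_j$ for all $j$. The determinant map is a submersion at a matrix $U\Delta W$, as one sees by varying the diagonal entries of $\Delta$. By (5.2), the product bivector is therefore tangent to this variety.

The two products $M_n\cdots M_1$ and $M_1M_n\cdots M_2$ define rational maps from this variety to $\mathcal Z$. Both send the product bivector to the Poisson bivector. By the proof of Proposition 4.1, both are dominant, and the second is the first followed by the translation by $\xi_1$. Hence this translation is a Poisson map. $\square$

Forgetting the marking gives a generically étale map $\mathcal J\dashrightarrow\mathcal Z$, which commutes with the translations. The brackets lift along it, with the same rank. They are $\mu_N$-invariant, so they descend to $\mathcal X$.

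There are $g+2(N-1)$ independent spectral invariants. They are algebraic over the coefficients of $Q$, so they are in involution, and $2(N-1)$ of them can be chosen to be Casimir functions. Since $g\ge1$, different $\varphi$ give different brackets. This proves part 2 of Theorem 1.1.

## 6. The twist property

In this section we show that the dynamics fills the tori found above.

The map $T^m$ is the translation by $\xi=\sum_k m_k\xi_k$. Call $m$ *balanced* if the means in part 3 of Theorem 1.1 are all equal. In that case a nonzero multiple of $\xi$ is a multiple of $\sum_k\xi_k\sim0$, so $T^m$ has finite order.

Let $B^\circ\subset B$ be the connected open set of smooth curves for which $c_{N-1}$ does not vanish at the zeros of $D$. Locally on $B^\circ$, a basis of $H_1(C,\mathbb Z)$ identifies the Jacobian with $\mathbb R^{2g}/\mathbb Z^{2g}$. The coordinates of $\xi$ form the *rotation vector*, which is real-analytic.

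Fix $\varphi\neq0$. The level sets of the Casimir functions in $B$ are the $g$-dimensional complex affine spaces
$$Q+\hat\varphi\,wR,\qquad R=\sum_{j=1}^{N-1}r_j(z)w^{N-1-j},\qquad\deg r_j\le jn-2. \tag{6.1}$$

**Proposition 6.1.** *If $m$ is not balanced, the restriction of the rotation vector to the spaces (6.1) is a local diffeomorphism outside a proper real-analytic subset of $B^\circ$.*

**Proof.** By analyticity it is enough to find one curve at which the restricted differential is invertible. We look for it near the spectral curve of a diagonal matrix.

*Step 1: a nodal curve.* Choose the coordinate $z$ so that $\infty$ is not a zero of $D\hat\varphi$. Number the zeros of $d_k$ as $a_{k,1},\dots,a_{k,N}$. Equal parameters are numbered in the same way, and $a_{k,2}=b_3$ for the second kind. Put
$$f_j=\prod_k(z-a_{k,j}),\qquad S_j=\prod_k(z-a_{k,j})^{m_k},\qquad Q_0=\prod_{j=1}^N(w-\kappa_jf_j).$$
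The $f_j$ are pairwise coprime. The condition $Q_0\in B$ fixes the product of the constants $\kappa_j$ and leaves their ratios free.

For generic ratios, any two components of $Q_0=0$ meet transversally at $n$ points with finite $z$. No three components meet, and no node lies over a zero of $D\hat\varphi$.

Let $\Gamma$ be the graph with a vertex for each component and an edge $e$ for each node $(z_e,w_e)$. An edge between $j$ and $l$ is directed from $j$ to $l$ when $j<l$. The cycle space $H_1(\Gamma,\mathbb C)$ has dimension $g$. It carries the nondegenerate form $\langle\gamma,\gamma'\rangle=\sum_e\gamma_e\gamma'_e$.

*Step 2: choice of the constants.* For an edge $e$ from $j$ to $l$, put
$$h_e=\log|S_j(z_e)/S_l(z_e)|.$$
Let $\eta^0$ be the orthogonal projection of $(h_e)$ to $H_1(\Gamma,\mathbb R)$. We claim that the ratios can be chosen so that $\eta^0_e\ne0$ for every $e$.

Fix $j<l$. The nodes between these components solve $f_j/f_l=\kappa_l/\kappa_j$. As $\kappa_l/\kappa_j\to0$, they approach the zeros of $f_j$. For a node which approaches $a_{k,j}$,
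$$h_e=\overline m_k\log|\kappa_l/\kappa_j|+O(1),$$
where $\overline m_k$ is the mean of the entries of $m$ over the indices with parameter $d_k$.

Since $m$ is not balanced, two parallel edges have different values of $h_e$ when this ratio is small. The difference $h-\eta^0$ is a coboundary, so it takes equal values on parallel edges. Hence $\eta^0_e\ne0$ for some choice of the ratios and of a node between $j$ and $l$.

Such choices are parametrised by $z_e$ and the remaining $N-2$ ratios. They form a Zariski-open subset of $\mathbb C^{N-1}$, which is connected and is a finite cover of the space of generic ratios. The function $\eta^0_e$ is real-analytic on it and not identically zero, so its zero set is nowhere dense. Doing this for all pairs $j<l$ proves the claim.

*Step 3: periods.* Consider the space (6.1) through $Q_0$. On each component, the form $R\,dz/\partial_wQ_0$ is regular apart from simple poles at the nodes. Its residues on the two branches of a node are opposite. The residues $s_e$ on the initial branches therefore form a cycle $s$, and $s_e$ is a fixed nonzero multiple of $R(z_e,w_e)$.

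If $s=0$, the form vanishes on all $N$ rational components, and then $R=0$. Comparing dimensions, $s\in H_1(\Gamma,\mathbb C)$ is a linear coordinate on (6.1). Denote the corresponding curve by $C_s$.

By the Morse lemma with parameters, $C_s$ has the form $XY=t_e(s)$ near the node $e$. Here $-t_e$ is the critical value of the defining polynomial, so
$$t_e(s)=\sigma_es_e+O(|s|^2),\qquad \sigma_e\neq0. \tag{6.2}$$

For a cycle $\gamma$, let $\omega_\gamma$ be the differential on $C_s$ whose integral around each node $e$, on the initial branch, is $\gamma_e$. It is a form of the type $R\,dz/\partial_wQ$, and it depends holomorphically on $s$ near $0$. Let $\tau(\gamma,\gamma')$ be its integral along a lift of an integer cycle $\gamma'$, extended linearly in $\gamma'$.

In a neck we have $\omega_\gamma=\sum_{a,b\ge 0}\psi_{ab}(s)X^aY^b\,dX/X$. Integrate from $|X|\asymp1$ to $|Y|\asymp1$. The terms with $a=b$ give $\gamma_e\log t_e/2\pi i$ up to a holomorphic function, and the other terms give holomorphic functions. Hence
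$$\tau(\gamma,\gamma')=\frac1{2\pi i}\sum_e\gamma_e\gamma_e'\log t_e+\text{(holomorphic in }s). \tag{6.3}$$

Represent $H$ by the fibre over $\infty$. On the $j$-th component of $C_0$, the divisor $\xi$ is then the divisor of $S_j$, and it has degree zero. So the Abel integral $\nu(\gamma)$ of $\omega_\gamma$ for $\xi$ can be taken along paths which avoid the nodes, and it is holomorphic in $s$.

At $s=0$, on each component, $2\pi i\,\omega_\gamma=\sum\pm\gamma_e\,dz/(z-z_e)$. The sign is positive for the edges which start at that component. For real $\gamma$ this gives
$$\operatorname{Im}\nu(\gamma)\big|_{s=0}=-\frac1{2\pi}\langle\gamma,h\rangle=-\frac1{2\pi}\langle\gamma,\eta^0\rangle. \tag{6.4}$$

*Step 4: the differential.* The circles around the nodes and the lifted cycles generate $H_1(C_s,\mathbb Z)$. So the rotation vector is the pair $(\theta,\eta)$ defined by
$$\nu(\gamma)=\theta(\gamma)+\tau(\gamma,\eta),$$
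where $\theta$ is a real linear functional and $\eta\in H_1(\Gamma,\mathbb R)$.

Differentiating in a direction $v\in H_1(\Gamma,\mathbb C)$ gives
$$\partial_v\theta(\gamma)+\tau(\gamma,\partial_v\eta)=\partial_v\nu(\gamma)-(\partial_v\tau)(\gamma,\eta)=:\mathcal K(\gamma,v).$$
The differential of the rotation vector is therefore invertible if and only if the complex bilinear form $\mathcal K$ is nondegenerate.

Take $s=\varepsilon\eta^0$ with $\varepsilon>0$ small. By Step 2 and (6.2), all the $t_e$ are nonzero, so $C_s\in B^\circ$. Taking imaginary parts and using (6.2)–(6.4), we find
$$\eta=\frac{\eta^0+o(1)}{\log\varepsilon},\qquad\partial_v\log t_e=\frac{v_e}{\varepsilon\eta^0_e}+O(1).$$
Substitution in $\mathcal K$ gives
$$\lim_{\varepsilon\to0}\ 2\pi i\,\varepsilon\log\varepsilon\cdot\mathcal K(\gamma,v)=-\langle\gamma,v\rangle .$$
The limit is nondegenerate, so $\mathcal K$ is nondegenerate for small $\varepsilon$. $\square$

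**Corollary 6.2.** *If $m$ is not balanced, $T^m$ has infinite order and dense periodic points. Almost every orbit is dense in its torus, and every rational invariant of $T^m$ is a spectral invariant.*

**Proof.** The rotation vector is a submersion outside a closed set of measure zero. So it is rational on a dense set of curves, and a generic point of each corresponding torus is periodic.

For almost every curve, the components of the rotation vector and the number $1$ are linearly independent over $\mathbb Q$. By Kronecker's theorem, the orbits on that torus are dense.

A rational invariant is constant on each such torus on which it is defined. These tori lie over a Zariski-dense subset of $\widetilde B$, so the invariant is constant on the generic fibre of $\mathcal J\to\widetilde B$. It is thus a rational function on $\widetilde B/\mu_N$. $\square$

This proves parts 3 and 4 of Theorem 1.1.

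## 7. The deformed DNLS equation: a four-dimensional map

We now return to the case left open in [12, §5.3]. The group is generated by $\lambda\mapsto-\lambda$ and $\lambda\mapsto1/\lambda$, acting through the Pauli matrices $\sigma_3$ and $\sigma_1$. We take $z=\lambda^2+\lambda^{-2}$ and $(b_1,b_2,b_3)=(2,-2,\infty)$.

### 7.1 Coordinates on the invariant leaves

Up to a scalar factor, the Darboux matrix of [12] is
$$M=\begin{pmatrix}\lambda^2+r&\lambda p+\lambda^{-1}q\\ \lambda q+\lambda^{-1}p&\lambda^{-2}+r\end{pmatrix},\qquad\det M=(r-pq)z+1+r^2-p^2-q^2. \tag{7.1}$$

A general element of $\mathcal A_1$ has leading coefficient $\lambda^2\,\mathrm{diag}(f,f')$, and its determinant vanishes at $b_3$ when $ff'=0$. Conjugation by $\sigma_1$ preserves invariance and exchanges $f$ with $f'$. So we may assume that $F_3$ corresponds to $f$, and then (7.1) is the general matrix of the second kind. This accounts for every case of the second kind, because any three distinct lines in $\mathbb C^2$, and any three points of $\mathbb P^1$, are projectively equivalent.

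At $\lambda=1$ and $\lambda=i$ the eigenvectors of $M$ are constant. The eigenvalues are, respectively,
$$\mu_{1,2}=r+1\pm(p+q),\qquad\mu_{3,4}=r-1\pm(p-q).$$
They are subject only to $\mu_1+\mu_2-\mu_3-\mu_4=4$.

The finite zero of the determinant is fixed by the number
$$\alpha=\frac{\mu_1\mu_2}{\mu_3\mu_4}\notin\{0,1,\infty\}.$$
In terms of the first integrals $\Phi_1,\Phi_2$ of [12], it is $\alpha=(\Phi_2+2\Phi_1)/(\Phi_2-2\Phi_1)$. The leaf with a given $\alpha$ has the birational parametrisation
$$(\mu_1,\mu_2,\mu_3,\mu_4)=\frac{4\,(1,\ \alpha x_1x_2,\ x_1,\ x_2)}{K_\alpha(x)},\qquad K_\alpha(x)=1-x_1-x_2+\alpha x_1x_2. \tag{7.2}$$

### 7.2 The map and its integrability

**Theorem 7.1.** *For $\alpha,\beta\notin\{0,1\}$, the YB map of the matrix (7.1) is*
$$(x_1,x_2,y_1,y_2)\mapsto(u_1,u_2,v_1,v_2)=\left(y_1\frac{A_1}{A_2},\ y_2\frac{A_3}{A_4},\ x_1\frac{A_2}{A_1},\ x_2\frac{A_4}{A_3}\right), \tag{7.3}$$
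*where*
$$\begin{aligned}A_1&=1-\beta y_1-\beta x_2+\beta x_2y_1,& A_2&=1-\beta y_1-\alpha x_2+\alpha x_2y_1,\\ A_3&=1-\beta y_1-\alpha x_2+\beta x_2y_1,& A_4&=1-\alpha y_1-\alpha x_2+\alpha x_2y_1.\end{aligned}$$
*It has the invariants*
$$C_1=x_1y_1,\qquad C_2=x_2y_2,\qquad I=K_\alpha(x)K_\beta(y).$$
*It is Liouville integrable, with Casimir functions $C_1$ and $C_2$, for the bracket*
$$\{\log x_1,\log x_2\}=\{\log x_2,\log y_1\}=\{\log y_1,\log y_2\}=\{\log y_2,\log x_1\}=1,$$
*in which the other two pairs commute. If $\alpha\ne\beta$, its periodic points are dense and its field of rational invariants is $\mathbb C(C_1,C_2,I)$.*

**Proof.** The first row of $M(y)M(x)$ has the form
$$\Big(\lambda^4+k_1\lambda^2+k_2+p(x)q(y)\lambda^{-2},\quad p(x)\lambda^3+k_3\lambda+k_4\lambda^{-1}+q(y)\lambda^{-3}\Big),$$
and invariance determines the second row. The product is therefore determined by $p(x)$, $q(y)$ and its values at $\lambda=1$ and $\lambda=i$. These values are given by the four products $\mu_j(x)\mu_j(y)$.

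By (7.2), we have $p+1=2(1-x_2)/K_\alpha(x)$ and $q+1=2(1-x_1)/K_\alpha(x)$. So the Lax equation is equivalent to the conservation of $C_1$, $C_2$ and $I$, together with
$$\frac{1-v_2}{K_\beta(v)}=\frac{1-x_2}{K_\alpha(x)},\qquad\frac{1-u_1}{K_\alpha(u)}=\frac{1-y_1}{K_\beta(y)}. \tag{7.4}$$

The map (7.3) clearly preserves $C_1$ and $C_2$. Expanding the numerators gives
$$\begin{aligned}1-u_1&=(1-y_1)A_3/A_2,&1-\alpha u_1&=(1-\beta y_1)A_4/A_2,\\ 1-v_2&=(1-x_2)A_2/A_3,&1-\beta v_2&=(1-\alpha x_2)A_1/A_3.\end{aligned} \tag{7.5}$$
Consequently,
$$K_\alpha(u)=1-u_1-u_2(1-\alpha u_1)=K_\beta(y)\frac{A_3}{A_2},\qquad K_\beta(v)=1-v_2-v_1(1-\beta v_2)=K_\alpha(x)\frac{A_2}{A_3}.$$
Thus $I$ is conserved and (7.4) holds. By Lemma 3.5 and Corollary 4.2, (7.3) is the unique generic solution of the Lax equation, and it is a reversible YB map.

On a level set of $C_1$ and $C_2$, the symplectic form is $d\log y_1\wedge d\log x_2$ up to sign. Its pull-back under (7.3) is
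$$d\log v_1\wedge d\log u_2=d\log u_1\wedge d\log v_2.$$
So we must show that the planar map $(y_1,x_2)\mapsto(u_1,v_2)$ preserves $d\log y_1\wedge d\log x_2$. Put
$$h=(1-y_1)(1-x_2),\qquad k=\frac{(1-y_1)x_2}{y_1},\qquad\text{so that}\qquad d\log y_1\wedge d\log x_2=\frac{d\log k\wedge dh}{1-h}.$$
By (7.5), the planar map fixes $h$ and multiplies $k$ by
$$\frac{A_4}{A_1}=\frac{1-\alpha+\alpha h}{1-\beta+\beta h}.$$
This factor depends only on $h$, so the form is preserved. The function $I$ is non-constant on the generic leaf, and Liouville integrability follows.

The spectral invariants are generated by the products $\mu_j(x)\mu_j(y)$, since the trace of the monodromy matrix is determined by its values at the three branch points. By (7.2) they form the field $\mathbb C(C_1,C_2,I)$. For $\alpha\ne\beta$ the vector $m=(0,1)$ is not balanced, and Corollary 6.2 gives the last statement. $\square$

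When $\alpha$ and $\beta$ are regarded as variables, (7.3) is the non-trivial six-dimensional solution of the Lax equation in [12, §5.3.3]. By Lemma 3.5, Theorem 1.1 applies to all its transfer maps, for all $\alpha,\beta\notin\{0,1\}$.

## 8. Conclusions

### 8.1 Summary of results

The dihedral map of [12, 14] has the explicit restriction (7.3), which is Liouville integrable. Its transfer maps are integrable for every period, which answers the first open problem of [12] in the dihedral case. For generic parameters the same holds for all non-cyclic finite reduction groups in their irreducible representations, with a three-dimensional space of compatible brackets.

No further rational invariant can be found for a transfer map of infinite order. In particular, such a map is never superintegrable by rational functions.

### 8.2 Future work

The following questions are not settled here.

1. Is every tuple of the first kind regular?
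2. For cyclic groups and reducible representations, the flags have a non-scalar stabiliser. What form does the twist theorem take in those cases?
3. Do the real forms of these maps satisfy the twist condition on their real tori?
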